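# A non-maximal ultrafilter with Tukey-maximal square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\diamondsuit$, we construct an ultrafilter $U$ on $\omega$ that is not Tukey top but whose Fubini square $U\cdot U$ is Tukey top. Assuming only CH, we show that the Fubini product is not commutative up to Tukey equivalence, that an ultrafilter above $\omega^\omega$ need not be equivalent to its square, and that the product of two non-top ultrafilters can be top. We also show that, consistently, a non-top Tukey class contains $2^{\mathfrak c}$ ultrafilters. These results answer questions of Benhamou and Dobrinen, of Benhamou and Wu, and of Dobrinen.

## 1. Introduction

In this introduction, ultrafilters are nonprincipal, live on countable sets, and are ordered by $\supseteq$. An ultrafilter or directed set is *top* if it is Tukey equivalent to $[\mathfrak c]^{<\omega}$. An ultrafilter $U$ is *Tukey-idempotent* if $U\cdot U\equiv_T U$, where
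$$U\cdot V=\{A:\{i:\{k:(i,k)\in A\}\in V\}\in U\}.$$
We consider five questions.

1. Is $U\cdot V\equiv_T V\cdot U$ for all $U,V$?
2. Is the class of Tukey-idempotent ultrafilters upward closed in the Tukey order?
3. Is every $U\ge_T\omega^\omega$ Tukey-idempotent?
4. Is the product, Cartesian or Fubini, of two non-top ultrafilters non-top?
5. Does every non-top Tukey class contain at most $\mathfrak c$ ultrafilters on $\omega$?

Questions 1–3 are the first three problems in the final section of Benhamou and Dobrinen [2]. Question 4 is stated as an open problem by Benhamou and Wu [4]. Question 5 is Problem 2 of Dobrinen [8].

### Previous results

To my knowledge, all earlier results on these questions were positive.

- Dobrinen and Todorcevic [9] proved that a P-point is Tukey-idempotent exactly when it is above $\omega^\omega$, and that rapid P-points commute. Milovich [12] proved that all P-points commute.
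- Benhamou and Dobrinen [2] proved idempotency for Milliken–Taylor ultrafilters and for the generic ultrafilters of $P(\omega^\alpha)/\mathrm{fin}^{\otimes\alpha}$.
- Benhamou [1] proved that every non-P-point is above $\omega^\omega$. He found a commutative class that is closed under Fubini sums and contains all the examples above, and left open whether it can omit any ultrafilter.
- Benhamou, Dobrinen and Özalp [3] proved idempotency for the ultrafilters forced by a large class of topological Ramsey spaces. They also showed that the ultrafilters not above $\omega^\omega$ are exactly the strong P-points. So Question 3 asks whether strong P-points are the only non-idempotent ultrafilters.
- Benhamou and Wu [4] introduced a principle $\diamondsuit^-(U)$ that implies that $U$ is top, and proved that its failure is preserved by Fubini products.
- Question 5 has a positive answer for the classes of P-points [9] and of basically generated ultrafilters [13].
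- Cancino-Manríquez and Zapletal [7] proved it consistent that every ultrafilter is top. In their models all five questions trivially have positive answers.

### New results

**Theorem A.** Assume $\diamondsuit$. There is an ultrafilter $U$ on $\omega$ such that $U$ is not top and $U\cdot U$ is top. Given any P-point $W$, one can arrange in addition that $U\cdot W$ is not top and $W\cdot U$ is top.

**Theorem B.** Assume CH and let $W$ be a P-point. There are ultrafilters $U_S$ on $\omega$, indexed by the stationary sets $S\subseteq\omega_1$, with the following properties.

1. For every $S$,
$$\omega^\omega\le_T W\cdot W\le_T U_S\equiv_T U_S\cdot W<_T W\cdot U_S\equiv_T U_S\cdot U_S .$$
2. If $S_1\cap\dots\cap S_r$ is nonstationary, then both $U_{S_1}\times\dots\times U_{S_r}$ and $U_{S_1}\cdots U_{S_r}$ are top. If it is stationary, then neither is top. In particular, no $U_S$ is top.

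**Theorem C.** It is consistent with $\mathfrak c=\aleph_2$ that $2^{\mathfrak c}$ ultrafilters on $\omega$ are Tukey equivalent to $[\omega_1]^{<\omega}$.

The ultrafilter $W\cdot W$ is Tukey-idempotent, by (1) below. So under CH, Theorem B answers Questions 1–4 negatively, and Theorem C gives a consistent negative answer to Question 5. Together with [7], this yields:

**Corollary.** Each of Questions 1–5 is independent of ZFC.

Theorem B also separates $\diamondsuit^-(U)$ from being top, which was left open in [4]. For disjoint stationary $S$ and $S'$, the ultrafilter $U_S\cdot U_{S'}$ is top, but it fails $\diamondsuit^-$ by the results of [4] quoted above.

### Method

Each of our ultrafilters is the only point common to the closures of a descending $\omega_1$-chain of countable discrete subsets of $\beta\omega$. Along the chain we build functions $h_\eta$ that tend to infinity along $U$. At a limit stage $\delta$ we can ensure that the minimum of any cofinal set of earlier $h_\eta$ is at most some integer $m$ modulo $U$. This produces unbounded sets in $U\cdot U$. We may choose $m$ depending on $\delta$, and that freedom lets us produce bounded sets in $U$ at the same stage.

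Descending chains of discrete sets come from the theory of the Rudin–Frolík order [10, 5, 6]. Our use of convergent sequences adapts the basic ultrafilters of [9]. The use of stationary sets in Theorem B(2) is inspired by Todorcevic's directed sets [14].

## 2. Preliminaries

### The Tukey order

For directed sets, $P\le_TQ$ means that there is a *Tukey map* $f:P\to Q$, that is, a map under which preimages of bounded sets are bounded. This holds whenever there is a monotone map $Q\to P$ with cofinal range. It implies that the cofinality of $P$ is at most that of $Q$. Products are ordered coordinatewise. A subset of a filter $F$ is bounded exactly when its intersection belongs to $F$.

A family $\langle p_\alpha:\alpha<\omega_1\rangle$ in $P$ is *strongly unbounded* if $\{p_\alpha:\alpha\in T\}$ is unbounded for every infinite $T\subseteq\omega_1$. Such a family exists if and only if $[\omega_1]^{<\omega}\le_TP$. Every directed set of cofinality at most $\aleph_1$ is Tukey below $[\omega_1]^{<\omega}$. So under CH, a directed set of size at most $\mathfrak c$ is top if and only if it has a strongly unbounded family.

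We use Milovich's formula [12, Lemma 5.1], which is reproved in [2]. For nonprincipal ultrafilters on countable sets,
$$U\cdot V\equiv_T U\times V^\omega,\qquad\text{and in particular}\qquad U\cdot U\equiv_TU^\omega. \tag{1}$$

### The space $\beta\omega$

We identify $\omega$ with the set of principal ultrafilters. For $A\subseteq\omega$ let $[A]=\{x\in\beta\omega:A\in x\}$. For $X\subseteq\beta\omega$ let $X^*=\overline X\setminus X$. Every $h:\omega\to\omega$ extends continuously to a map $\beta\omega\to\omega\cup\{\infty\}$, also denoted $h$. We write $\{h>m\}$ for $\{n\in\omega:h(n)>m\}$, so $h(x)>m$ if and only if $\{h>m\}\in x$.

The following facts are standard; see [11].

- **(β1)** If $P,Q\subseteq\beta\omega$ are countable and $P\cap\overline Q=\overline P\cap Q=\emptyset$, then some $[A]$ contains $P$ and misses $Q$. In particular, $\overline P\cap\overline Q=\emptyset$.
- **(β2)** If $X$ is countably infinite and discrete, every bijection $\omega\to X$ extends to a homeomorphism $\beta\omega\to\overline X$. So $X^*$ is closed, and disjoint subsets of $X$ have disjoint closures. The sets $Y^*$, for infinite $Y\subseteq X$, form a clopen base of $X^*$.
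- **(β3)** In $\omega^*$, nonempty $G_\delta$ sets have nonempty interior, and countable sets are nowhere dense.

### Limits along a P-point

Fix a P-point $W$. Thus every countable subfamily of $W$ has a pseudo-intersection in $W$. P-points exist under CH.

**Lemma 2.1** ([9]). If $E_n\to E$ pointwise and all these sets belong to $W$, then $\bigcap_{n\in I}E_n\in W$ for some infinite $I$.

*Proof.* Take $C\in W$ with $C\subseteq E$ and $C\subseteq^*E_n$ for all $n$. The finite sets $C\setminus E_n$ eventually avoid any given finite set. So there are $n_0<n_1<\cdots$ such that the sets $C\setminus E_{n_i}$ are pairwise disjoint. Either their union over even $i$ or their union over odd $i$ is not in $W$, and the corresponding subsequence works. ∎

For points $y_k\in\beta\omega$, put
$$\lim\nolimits_Wy_k=\{B\subseteq\omega:\{k:B\in y_k\}\in W\}.$$
Let $\mathcal W$ be the smallest subset of $\beta\omega$ that contains $\omega$ and is closed under $\lim_W$. It is generated in $\omega_1$ stages, so each nonprincipal point of $\mathcal W$ is a $W$-limit of points of smaller rank.

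Given a countably infinite discrete $Y\subseteq\mathcal W$, choose a bijection $e:\omega\times\omega\to Y$ and put
$$L(Y)=\{\lim\nolimits_W\langle e(i,k):k<\omega\rangle: i<\omega\}.$$
By (β2), $L(Y)$ is a countably infinite discrete subset of $Y^*\cap\mathcal W$. Combining this with (β2) and (β3) gives:

- **(β4)** Let $X\subseteq\mathcal W$ be countably infinite and discrete, let $G$ be a nonempty $G_\delta$ subset of $X^*$, and let $N\subseteq X^*$ be countable. Then $G\setminus\overline N$ contains a point of $\mathcal W$.

## 3. Weighted chains

**Definition 3.1.** A *chain* of length $\lambda$, where $1\le\lambda\le\omega_1$, consists of the following objects for each $\gamma<\lambda$:

- a countable discrete set $X_\gamma\subseteq\mathcal W$, partitioned into infinite sets $X_{\gamma,j}$ for $j\ge1$;
- a function $h_\gamma:\omega\to\omega$;
- points $s_{\gamma,j}\in X_{\gamma,j}^*$ for $j\ge1$, called *markers*.

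We require that $X_0=\omega$ and that:

- **(C1)** $h_\gamma=j$ on $X_{\gamma,j}$;
- **(C2)** if $\gamma<\eta<\lambda$, then $X_\eta\subseteq\overline{X_\gamma}$ and $h_\gamma=\infty$ on $X_\eta$;
- **(C3)** if $\gamma<\eta<\lambda$, then $h_\eta\le j$ on $X_{\gamma,j}$ and $h_\eta(s_{\gamma,j})=0$.

Chains of length 1 clearly exist, and the union of an increasing sequence of chains is a chain. By (C1) and (C2), $\overline{X_\eta}\subseteq X_\gamma^*$ whenever $\gamma<\eta$.

We now show how to add a level to a chain of countable length $\lambda$. For $j\ge 1$ and $\gamma<\lambda$, define the countable sets
$$P_j=\{s_{\eta,i}:\eta<\lambda,\ i\ge1\}\cup\bigcup_{\eta<\lambda,\ 1\le i<j}X_{\eta,i},$$
$$N_\gamma=\{s_{\eta,i}:\gamma\le\eta<\lambda,\ i\ge1\}\cup\bigcup_{\gamma<\eta<\lambda}X_\eta .$$
The sets $P_j$ increase with $j$, and $N_\gamma\subseteq X_\gamma^*$. At each point of $P_j$, some $h_\eta$ with $\eta<\lambda$ is finite. By (C1) and (C3), $h_\gamma<j$ on $P_j\setminus N_\gamma$. Hence
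$$h_\gamma(z)\ge j\ \text{ and }\ z\notin\overline{N_\gamma}\quad\Longrightarrow\quad z\notin\overline{P_j}. \tag{2}$$

**Lemma 3.2.** Let $X\subseteq\mathcal W$ be countable and discrete, partitioned into infinite sets $X^j$ for $j\ge1$. Suppose that:

- for every $\gamma<\lambda$, we have $X\subseteq\overline{X_\gamma}$ and $h_\gamma=\infty$ on $X$;
- $X^j\cap\overline{P_j}=\emptyset$ for every $j$.

Then the chain extends to length $\lambda+1$ with $X_{\lambda,j}=X^j$.

*Proof.* For $j\ge1$ put
$$Q_j=\bigcup_{i\ge j}X^i,\qquad Q'_j=P_j\cup\bigcup_{i<j}X^i.$$
The second hypothesis and the discreteness of $X$ give $Q_j\cap\overline{Q'_j}=\emptyset$. Every $h_\gamma$ is infinite on $\overline X$, so $P_j\cap\overline X=\emptyset$. With discreteness, this gives $Q'_j\cap\overline{Q_j}=\emptyset$.

By (β1), choose $C_j\subseteq\omega$ such that $[C_j]$ contains $Q_j$ and misses $Q'_j$. The points of $X$ are nonprincipal, so we may replace $C_j$ by $(C_1\cap\dots\cap C_j)\setminus\{0,\dots,j-1\}$. Then the $C_j$ decrease and have empty intersection.

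Let $h_\lambda(n)=|\{j\ge1:n\in C_j\}|$, so that $\{h_\lambda\ge j\}=C_j$. Then $h_\lambda=j$ on $X^j$. Since $X_{\gamma,j}\subseteq P_{j+1}$, we have $h_\lambda\le j$ on $X_{\gamma,j}$. Since the old markers lie in $P_1$, the function $h_\lambda$ vanishes on them. Choose the new markers arbitrarily. ∎

A *transversal* of $X_\gamma$ is an infinite subset that meets each $X_{\gamma,j}$ in at most one point.

**Lemma 3.3 (successor steps).** If $\lambda=\gamma+1$ and $Y$ is a transversal of $X_\gamma$, then the chain extends with $X_\lambda=L(Y)$.

*Proof.* Here $N_\gamma=\{s_{\gamma,i}:i\ge1\}$. This set is contained in $\overline{X_\gamma\setminus Y}$, which is disjoint from $\overline Y$. Also $h_\gamma=\infty$ on $Y^*$. By (2), $Y^*$ misses every $\overline{P_j}$. Partition $L(Y)$ into infinitely many infinite sets and apply Lemma 3.2. Its first hypothesis at levels below $\gamma$ follows from (C2). ∎

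Now let $\lambda$ be a countable limit ordinal. Fix $\gamma_0<\gamma_1<\cdots$ cofinal in $\lambda$, and a sequence $\langle j_k:k<\omega\rangle$ of positive integers that takes each positive value infinitely often.

**Lemma 3.4 (limit steps).** Suppose that for each $k$,
$$z_k\in(\mathcal W\cap\overline{X_{\gamma_k}})\setminus\overline{N_{\gamma_k}}\qquad\text{and}\qquad h_{\gamma_k}(z_k)\ge j_k. \tag{3}$$
Put $Z_j=\{z_k:j_k=j\}$. Then each $Z_j$ is infinite and discrete, and the chain extends with $X_{\lambda,j}=L(Z_j)$.

*Proof.* Since $X_{\gamma_{k+1}}\subseteq N_{\gamma_k}$, we have $z_k\in\overline{X_{\gamma_k}}\setminus\overline{X_{\gamma_{k+1}}}$. So the $z_k$ are distinct, $Z=\{z_k:k<\omega\}$ is discrete, and
$$Z^*\subseteq K:=\bigcap_{\gamma<\lambda}\overline{X_\gamma}.$$
Every $h_\gamma$ with $\gamma<\lambda$ is infinite on $K$, so $K\cap P_j=\emptyset$. By (2), $Z_j\cap\overline{P_j}=\emptyset$. As $\overline{Z_j}\subseteq Z_j\cup K$, we also have $\overline{Z_j}\cap P_j=\emptyset$. Now (β1) gives $\overline{Z_j}\cap\overline{P_j}=\emptyset$.

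The sets $L(Z_j)$ lie in the pairwise disjoint clopen subsets $Z_j^*$ of $Z^*$, so their union is discrete. Apply Lemma 3.2. ∎

For $m\ge1$, call $B\subseteq\omega$ *$m$-large at $\lambda$* if $[B]\cap X_{\rho,m}\ne\emptyset$ for cofinally many $\rho<\lambda$. We use three ways of choosing the points $z_k$.

**Plain step.** Choose $z_k\in X_{\gamma_k,j_k}$. Condition (3) holds because $\overline{N_{\gamma_k}}\subseteq X_{\gamma_k}^*$.

**Zero step.** The set
$$G_k=\{z\in X_{\gamma_k,j_k}^*:\ h_\eta(z)=0\text{ whenever }\gamma_k<\eta<\lambda\}$$
is $G_\delta$ in $X_{\gamma_k}^*$ and contains $s_{\gamma_k,j_k}$. By (β4), choose $z_k\in G_k$ satisfying (3).

**$(B,m)$-step.** This step is available when $B$ is $m$-large at $\lambda$. Choose $\rho_k\in(\gamma_k,\lambda)$ and $y_k\in[B]\cap X_{\rho_k,m}$. The set
$$G_k=\{z\in X_{\gamma_k}^*\cap[B]:\ h_{\gamma_k}(z)\ge j_k,\ \text{ and } h_\eta(z)\le m\text{ whenever }\rho_k<\eta<\lambda\}$$
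is $G_\delta$ in $X_{\gamma_k}^*$. It contains $y_k$, by (C2) and (C3). By (β4), choose $z_k\in G_k$ satisfying (3).

**Lemma 3.5.**

(a) After a $(B,m)$-step at $\lambda$, we have $\overline{X_\lambda}\subseteq[B]$.

(b) After a zero step at $\lambda$, if $[B]$ meets $X_{\lambda,j}$, then $B$ is $j$-large at $\lambda$.

(c) Suppose the step at $\lambda$ is a $(B,m)$-step, or it is a zero step and $m=0$. Then for every cofinal $T\subseteq\lambda$, the set $\bigcap_{\eta\in T}\{h_\eta>m\}$ belongs to no point of $\overline{X_\lambda}$.

*Proof.* (a) All the $z_k$ lie in the closed set $[B]$.

(b) The open set $[B]$ meets $Z_j^*$, so it contains infinitely many $z_k$ with $j_k=j$. Each of these lies in $\overline{X_{\gamma_k,j}}$, so $[B]$ meets the corresponding $X_{\gamma_k,j}$.

(c) For each $k$ there is $\eta\in T$ with $h_\eta(z_k)\le m$. So the intersection belongs to no $z_k$, and hence to no point in the closure of $\{z_k:k<\omega\}$. ∎

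### Convergent chains

All chains below are built using Lemma 3.3 and these three limit steps. A chain of length $\omega_1$ *converges to* $U$ if $\bigcap_{\gamma<\omega_1}\overline{X_\gamma}=\{U\}$. In that case $U\in X_\gamma^*$ for every $\gamma$. Using compactness, we see that every $B\in U$ satisfies
$$[B]\cap X_\gamma\neq\emptyset\ \text{ for all }\gamma,\qquad \overline{X_\gamma}\subseteq[B]\ \text{ for all sufficiently large }\gamma. \tag{4}$$

Under CH, convergence is easy to arrange. Enumerate $P(\omega)=\{D_\gamma:\gamma<\omega_1\}$. At step $\gamma+1$, use a transversal that *decides* $D_\gamma$, meaning that it is contained in $[D_\gamma]$ or in $[\omega\setminus D_\gamma]$.

**Lemma 3.6.** If such a chain converges to $U$, then
$$\omega^\omega\le_TW\cdot W\le_TU\equiv_TU\cdot W\qquad\text{and}\qquad W\cdot U\equiv_TU\cdot U.$$

*Proof.* We have $X_1=L(Y)$ for some $Y\subseteq\omega$, defined from a bijection $e:\omega\times\omega\to Y$. Since $U\in X_1^*$, the point $U$ is the limit of the points of $X_1$ along a nonprincipal ultrafilter $V$. That is, $U$ is the image of $V\cdot W$ under the injection $e$. By (1), $U\equiv_TV\times W^\omega$, so $W^\omega\le_TU$. The assertions follow from (1) and $\omega\le_TW$. ∎

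## 4. Reflection

Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$, with $W\in M$. Put $\delta=M\cap\omega_1$.

Write $a_n\to_Ma$ if every $a_n$ belongs to $M$, and every set $\mathcal A\in M$ with $a\in\mathcal A$ contains $a_n$ for all but finitely many $n$. This relation passes to subsequences and has the following properties.

- **(R1)** If $a\in\mathcal A\in M$, there are $a_n\in\mathcal A$ with $a_n\to_Ma$. To see this, list the members of $M$ containing $a$ as $\mathcal A=\mathcal A_0,\mathcal A_1,\dots$, and choose $a_n\in M\cap\mathcal A_0\cap\dots\cap\mathcal A_n$ by elementarity. In particular, there is a strictly increasing sequence of countable ordinals with $\alpha_n\to_M\delta$.
- **(R2)** If $a_n\to_Ma$ and $f\in M$ is a function defined at all these points, then $f(a_n)\to_Mf(a)$. This follows by taking preimages.
- **(R3)** If $B_n\to_MB$ are subsets of $\omega$ and $y\in\beta\omega\cap M$, then for all large $n$ we have $B_n\in y\iff B\in y$. This holds because $y$ and $P(\omega)\setminus y$ both belong to $M$. In particular, $B_n\to B$ pointwise.

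Call $x\in\beta\omega$ *$M$-basic* if, whenever $B_n\to_MB$ with $B$ and all $B_n$ in $x$, there is an infinite $I$ with $\bigcap_{n\in I}B_n\in x$.

**Lemma 4.1.** For $i<\omega$, let $x_i$ be $M$-basic, and let $B^i_n\to_MB^i$ with $B^i$ and all $B^i_n$ in $x_i$. Then a single infinite $I$ satisfies $\bigcap_{n\in I}B_n^i\in x_i$ for all $i$.

*Proof.* Choose infinite sets $I_0\supseteq I_1\supseteq\cdots$ such that $I_i$ works for $i$. Let $I$ be an infinite pseudo-intersection of them. The finitely many indices in $I\setminus I_i$ contribute only finitely many further members of $x_i$. ∎

**Lemma 4.2.** If each $y_k$ belongs to $M$ and is $M$-basic, then $x=\lim_Wy_k$ is $M$-basic. (The sequence $\langle y_k\rangle$ need not belong to $M$.) Consequently, every point of $\mathcal W\cap M$ is $M$-basic.

*Proof.* Let $B_n\to_MB$, with all these sets in $x$. The sets $E_n=\{k:B_n\in y_k\}$ and $E=\{k:B\in y_k\}$ belong to $W$, and $E_n\to E$ pointwise by (R3). By Lemma 2.1, after passing to a subsequence we have
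$$F=E\cap\bigcap_nE_n\in W.$$
For $k\in F$, the ultrafilter $y_k$ contains $B$ and every $B_n$. Lemma 4.1 gives an infinite $I$ with $\bigcap_{n\in I}B_n\in y_k$ for all $k\in F$. This intersection belongs to $x$.

The last assertion follows by induction on rank. Principal ultrafilters are $M$-basic. By elementarity, a nonprincipal point of $\mathcal W\cap M$ is a $W$-limit of points of $\mathcal W\cap M$ of smaller rank. ∎

Suppose now that $M$ contains a chain converging to $U$. Then $X_\gamma\subseteq M$ for $\gamma<\delta$. By (4) and elementarity,
$$\text{every }B\in U\cap M\text{ satisfies }\overline{X_\gamma}\subseteq[B]\text{ for some }\gamma<\delta. \tag{5}$$

**Lemma 4.3.** If the step at $\delta$ is plain, then $U$ is $M$-basic.

*Proof.* Each point of $X_\delta$ is a $W$-limit of points from earlier levels, so it is $M$-basic by Lemma 4.2. Let $B_n\to_MB$, with all these sets in $U$. By (5), every $B_n$ belongs to every point of $X_\delta$. Lemma 4.1 gives an infinite $I$ such that $\bigcap_{n\in I}B_n$ belongs to every point of $X_\delta\cap[B]$. Since $U\in\overline{X_\delta\cap[B]}$, this intersection belongs to $U$. ∎

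**Lemma 4.4.** Suppose the step at $\delta$ is a zero step, and let $\langle B_\alpha:\alpha<\omega_1\rangle\in M$ be a sequence of members of $U$. Then there are an infinite $T\subseteq\delta$ and $m\ge1$ such that $\bigcap_{\alpha\in T}B_\alpha$ is $m$-large at $\delta$.

*Proof.* By (4), $[B_\delta]$ meets some $X_{\delta,m}$. By Lemma 3.5(b), there are $\rho_0<\rho_1<\cdots$ cofinal in $\delta$ and points $y_k\in X_{\rho_k,m}\cap[B_\delta]$. Each $y_k$ belongs to $M$ and is $M$-basic.

Take a strictly increasing sequence $\alpha_n\to_M\delta$. Then $B_{\alpha_n}\to_MB_\delta$ by (R2), and we have the following.

- For each $k$, we have $B_{\alpha_n}\in y_k$ for all large $n$, by (R3).
- For each $n$, we have $B_{\alpha_n}\in y_k$ for all large $k$, by (5).

Define increasing sequences $k_i$ and $n_i$ alternately. First choose $k_i$ so that $B_{\alpha_{n_l}}\in y_{k_i}$ for all $l<i$. Then choose $n_i$ so that $B_{\alpha_{n_i}}\in y_{k_l}$ for all $l\le i$.

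Now every $y_{k_l}$ contains $B_\delta$ and all the sets $B_{\alpha_{n_i}}$. By Lemma 4.1 there is an infinite $T\subseteq\{\alpha_{n_i}:i<\omega\}$ with $\bigcap_{\alpha\in T}B_\alpha\in y_{k_l}$ for every $l$. This intersection is $m$-large at $\delta$. ∎

## 5. Proof of Theorem A

Assume $\diamondsuit$, so CH holds. Fix sequences $\langle B^\delta_\alpha:\alpha<\delta\rangle$ of subsets of $\omega$, for $\delta<\omega_1$, such that every $\omega_1$-sequence of subsets of $\omega$ is guessed at stationarily many $\delta$.

Build a chain as follows. At step $\gamma+1$, use a transversal deciding $D_\gamma$. At a limit $\delta$, ask whether there are an infinite $T\subseteq\delta$ and $m\geq1$ such that
$$B=\bigcap_{\alpha\in T}B^\delta_\alpha$$
is $m$-large at $\delta$. If so, choose such $T$ and $m$ and take a $(B,m)$-step. Otherwise take a zero step. The chain converges to an ultrafilter $U$.

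**The square $U\cdot U$ is top.** By (C2), $h_\eta(U)=\infty$ for every $\eta$. Hence
$$H_\eta=\langle\{h_\eta>m\}:m<\omega\rangle\in U^\omega.$$
Every infinite subset of $\omega_1$ contains a set $T$ of order type $\omega$. Lemma 3.5(c), applied at $\sup T$, gives an $m$ with $\bigcap_{\eta\in T}\{h_\eta>m\}\notin U$. So $\langle H_\eta:\eta<\omega_1\rangle$ is strongly unbounded in $U^\omega$, and $U\cdot U$ is top by (1).

**The ultrafilter $U$ is not top.** Let $\langle B_\alpha:\alpha<\omega_1\rangle$ be any sequence in $U$. Choose $M$ containing this sequence, the chain and $W$, such that the sequence is guessed at $\delta=M\cap\omega_1$.

If the step at $\delta$ were a zero step, Lemma 4.4 would show that the question asked at $\delta$ had a positive answer. That contradicts the construction. So the step at $\delta$ was a $(B,m)$-step with $B=\bigcap_{\alpha\in T}B_\alpha$ for some infinite $T$. By Lemma 3.5(a), $B\in U$. Thus $U$ has no strongly unbounded family.

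The assertions about $U\cdot W$ and $W\cdot U$ follow from Lemma 3.6. ∎

## 6. Proof of Theorem B

Assume CH. Lemma 4.3 will let us replace an arbitrary Tukey map by countable data, against which we can diagonalize. This is in the spirit of the canonization of cofinal maps in [9, 13].

A *code* is a countable set $c\subseteq P(\omega)\times P(\omega)^\omega$. For $B\subseteq\omega$ and $m<\omega$, put
$$\varphi^c_m(B)=\bigcap\{A(m):(C,A)\in c\text{ and }B\subseteq C\},$$
where the empty intersection is $\omega$. Enumerate the codes as $\langle c_\gamma:\gamma<\omega_1\rangle$.

Given a stationary set $S$, build a chain using plain steps at limit ordinals in $S$ and zero steps at the other limit ordinals. At step $\gamma+1$, first choose a transversal $Y'$ of $X_\gamma$ deciding $D_\gamma$. There are two cases.

- **Case 1.** For some $B\subseteq\omega$ and $m<\omega$, the set $Y'\cap[B\setminus\varphi_m^{c_\gamma}(B)]$ is infinite. Let $Y$ be one such set.
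- **Case 2.** There are no such $B$ and $m$. Let $Y=Y'$.

Put $X_{\gamma+1}=L(Y)$. The chain converges, and we let $U_S$ be its limit.

### Proof of (1)

Write $U=U_S$. By Lemma 3.6 and formula (1), it suffices to show that $U^\omega\not\le_TU$. Suppose that $f:U^\omega\to U$ is a Tukey map. Choose $M$ containing $f$, the chain and $W$, with $M\cap\omega_1\in S$. By Lemma 4.3, $U$ is $M$-basic.

The set $\{(f(A),A):A\in U^\omega\cap M\}$ is a code, say $c_\gamma$. Write $\varphi_m=\varphi_m^{c_\gamma}$. We claim:

(i) If $B\in U$, then $\varphi_m(B)\in U$ for every $m$.

(ii) For every $A\in U^\omega$ there is $B\in U$ such that $\varphi_m(B)\subseteq A(m)$ for every $m$.

Statement (i) holds because $\{A:B\subseteq f(A)\}$ is bounded in $U^\omega$.

For (ii), choose $A_n\in U^\omega$ with $A_n\to_MA$. Then $f(A_n)\to_Mf(A)$, so $B=\bigcap_{n\in I}f(A_n)\in U$ for some infinite $I$. For each $m$, the sets $A_n(m)$ converge pointwise to $A(m)$. Therefore
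$$\varphi_m(B)\subseteq\bigcap_{n\in I}A_n(m)\subseteq A(m).$$

By (i), no set of the form $B\setminus\varphi_m(B)$ belongs to $U$. Case 1 at step $\gamma+1$ would have put such a set into $U$, so Case 2 occurred. Since $X_{\gamma+1}\subseteq(Y')^*$, no such set belongs to a point of $X_{\gamma+1}$. In other words,
$$x\in X_{\gamma+1}\text{ and }B\in x\quad\Longrightarrow\quad\varphi_m(B)\in x\text{ for all }m. \tag{6}$$

Enumerate $X_{\gamma+1}=\{x_m:m<\omega\}$. Since $U\notin X_{\gamma+1}$, we can choose $A(m)\in U\setminus x_m$ for each $m$. Take $B\in U$ as in (ii). By (4), $B\in x_m$ for some $m$. Then (6) gives $\varphi_m(B)\in x_m$, and so $A(m)\in x_m$. This is a contradiction.

### Proof of (2)

By formula (1),
$$\prod_{i=1}^rU_{S_i}\ \le_T\ U_{S_1}\cdots U_{S_r}\ \le_T\ \prod_{i=1}^rU_{S_i}^\omega .$$

Suppose first that a club $C$ is disjoint from $\bigcap_iS_i$. Let $h^i_\eta$ be the functions of the $i$-th chain, and consider
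$$p_\eta=\langle\{h^i_\eta>0\}:1\le i\le r\rangle\in\prod_iU_{S_i}\qquad(\eta\in C).$$
If $T\subseteq C$ has order type $\omega$, then $\sup T\in C$, so some chain takes a zero step at $\sup T$. By Lemma 3.5(c), $\{p_\eta:\eta\in T\}$ is unbounded in that coordinate. So this family is strongly unbounded, and both products are top.

Suppose instead that $\bigcap_iS_i$ is stationary. Let $\langle a_\alpha:\alpha<\omega_1\rangle$ be a family in $\prod_iU_{S_i}^\omega$, with coordinates $a_\alpha(i,m)\in U_{S_i}$. Choose $M$ containing this family, the chains and $W$, with $\delta=M\cap\omega_1\in\bigcap_iS_i$. Each $U_{S_i}$ is $M$-basic by Lemma 4.3.

Take a strictly increasing sequence $\alpha_n\to_M\delta$. Then $a_{\alpha_n}(i,m)\to_Ma_\delta(i,m)$ for all $i$ and $m$. By Lemma 4.1, one infinite subsequence is bounded in every coordinate. So $\prod_iU_{S_i}^\omega$ has no strongly unbounded family, and neither product is top. ∎

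## 7. Proof of Theorem C

**The model.** Start with a model of $2^{\aleph_0}=\aleph_2$ and $2^{\aleph_1}=2^{\aleph_2}=\aleph_3$. We use a standard finite support iteration of length $\omega_1$, with intermediate models $V_\beta$.

In $V_\beta$, choose a nonprincipal ultrafilter $W_\beta$ containing the previously added sets $R_\alpha$, $\alpha<\beta$, which form a $\subseteq^*$-decreasing sequence. Mathias forcing relative to $W_\beta$ adds an infinite pseudo-intersection $R_\beta$ of $W_\beta$. Follow it with Hechler forcing.

The iteration is ccc and has a dense subset of size $\aleph_2$, so it preserves the stated cardinal arithmetic. In the final model, every real belongs to some $V_\beta$, and $\mathfrak d=\aleph_1$. Moreover, $W=\bigcup_\beta W_\beta$ is a P-point with $W\cap V_\beta=W_\beta$.

The order $W^\omega$ has cofinality at most $\aleph_1$. Indeed, the sequences $\langle R_\beta\setminus g(n):n<\omega\rangle$ are cofinal in it, where $\beta<\omega_1$ and $g$ ranges over a cofinal subset of $\omega^\omega$ of size $\aleph_1$. We work in the final model with this $W$.

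**Claim 1.** Let $\langle y_i:i<\omega\rangle$ be a sequence in $\mathcal W$. For all sufficiently large $\beta<\omega_1$ and every $B\in P(\omega)\cap V_\beta$, the set $\{i:B\in y_i\}$ belongs to $V_\beta$.

*Proof.* A point of $\mathcal W$ is described by a countable well-founded tree. Its leaves are labelled by natural numbers, and each other node denotes the $W$-limit of its sequence of immediate successors. A sequence of descriptions of the $y_i$ is coded by a real, so it belongs to $V_\beta$ for all large $\beta$. For $B\in V_\beta$, evaluate membership of $B$ recursively along these trees inside $V_\beta$, using $W_\beta$. Since $W\cap V_\beta=W_\beta$, induction shows that the answers are correct at every node. ∎

**Claim 2.** For every nonempty countable $X\subseteq\mathcal W$, the filter $\bigcap X$ has a base of size at most $\aleph_1$.

*Proof.* The map $(E,\langle B_k\rangle)\mapsto\bigcup_{k\in E}B_k$ from $W\times\prod_ky_k$ to $\lim_Wy_k$ is monotone and has cofinal range. By induction on rank, every $y\in\mathcal W$ therefore satisfies $y\le_TW^\omega$. Taking unions likewise gives $\bigcap X\le_T\prod_{x\in X}x\le_TW^\omega$. ∎

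**The ultrafilters.** For each $t\in2^\gamma$ with $\gamma<\omega_1$, we construct a chain of length $\gamma+1$ that extends the chains assigned to the initial segments of $t$. At limit ordinals we take zero steps.

Given the chain for $t\in2^\gamma$, enumerate a transversal of $X_\gamma$ injectively as $\{y_i:i<\omega\}$, and take $\beta\ge\gamma$ as in Claim 1. For every $B\in P(\omega)\cap V_\gamma$, the set $R_\beta$ is almost contained in $\{i:B\in y_i\}$ or in its complement.

Split $\{y_i:i\in R_\beta\}$ into two infinite sets $Y^0$ and $Y^1$. For $t^\frown\varepsilon$, put $X_{\gamma+1}=L(Y^\varepsilon)$. Each of these two choices decides every $B\in P(\omega)\cap V_\gamma$, and the two choices have disjoint closures.

Each $b\in2^{\omega_1}$ therefore determines a chain converging to an ultrafilter $U_b$, and different branches give different ultrafilters. By (4), $U_b$ is the union of the filters $\bigcap X_\gamma$ for $\gamma<\omega_1$. By Claim 2, it has a base of size at most $\aleph_1$. By Lemma 3.5(c), the family $\langle\{h_\eta>0\}:\eta<\omega_1\rangle$ is strongly unbounded in $U_b$. Hence
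$$U_b\equiv_T[\omega_1]^{<\omega}<_T[\mathfrak c]^{<\omega}.$$
There are $2^{\aleph_1}=2^{\mathfrak c}$ such ultrafilters. ∎

## 8. Remaining questions

The proofs leave open whether CH suffices for Theorem A. They also leave open whether a non-top Tukey class of size $2^{\mathfrak c}$ is consistent with CH.
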